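\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{natbib}
\usepackage{hyperref}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The Competition Complexity of Multiple-Selection\\ Prophet Inequalities via Nonlinear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A prophet sees $n$ i.i.d.\ non-negative values and keeps the $k$ largest. A decision-maker sees $m$ values from the same distribution, one at a time, and may accept $k$ of them. The competition complexity is the least ratio $m/n$ that guarantees a $1-\eps$ fraction of the prophet's reward. It is known for $k=1$ [Brustle, Correa, D\"utting and Verdugo, 2024] and, for every $k$, for single-threshold policies [Cruz-Ossa, Perez-Salazar and Verdugo, 2026]. The case of the optimal policy with $k>1$ has been open.

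We determine it to first order, simultaneously for all $k$. With $L=\ln(1/(\eps\sqrt k))$, the competition complexity is $1+(1+o(1))\Psi(L/k)$ as $L\to\infty$, where $\Psi$ is an explicit function defined by a nonlinear system. The excess over one is asymptotic to $0.4738\sqrt{2L/k}$ when $L\ll k$ and to $\ln(L/k)$ when $L\gg k$. The proof fits both a dual and a primal solution of a linear program in quantile space from the same system, which gives an explicit policy and an explicit worst-case distribution. As a corollary, we obtain the exact error exponent of dynamic pricing in a market enlarged by a constant factor.
\end{abstract}

\section{Introduction}

In the i.i.d.\ $k$-selection prophet inequality, a decision-maker observes independent values from a known distribution $F$ and may irrevocably accept at most $k$ of them. The benchmark $\OPT_{n,k}(F)$ is the expected sum of the $k$ largest among $n$ values. The model describes the sale of $k$ identical units by sequential posted prices, compared against an auction. For $k=1$, the optimal approximation ratio is about $0.745$ \citep{HK82,Ker86,CFHOV21}. For general $k$, a single threshold guarantees $1-1/\sqrt{2\pi k}$ \citep{Yan11,AM23}.

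Following \citet{BK96}, one can ask how much additional demand compensates for this loss. Let $A_{m,k}(F)$ be the expected reward of the optimal online policy that observes $m$ values, and define
\[
m_{n,k}(\eps)=\min\{m: A_{m,k}(F)\ge(1-\eps)\OPT_{n,k}(F)\text{ for every }F\},\qquad
\phi_k(\eps)=\sup_{n\ge k}\frac{m_{n,k}(\eps)}{n}.
\]
The number $\phi_k(\eps)$ is the \emph{competition complexity}. \citet{BCDV24} determined it for $k=1$, where it has order $\ln\ln(1/\eps)$. \citet{CPV26} began the study of $k>1$ and characterized the competition complexity of single-threshold policies. They found a sharp transition: enlarging the market by any constant factor reduces the loss from order $1/\sqrt k$ to $\exp(-\Theta(k))$.

These results do not cover the optimal policy for $k>1$, whose prices react both to time and to the remaining inventory. This leads to our question: \emph{how large must the market be for optimal dynamic pricing of $k$ units to come within a factor $1-\eps$ of the prophet?}

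\subsection{Our Contributions and Techniques}

We answer this question with matching upper and lower bounds. Our starting point is the method that \citet{BPV24} developed for the approximation ratio when $m=n$. They write the worst case of the dynamic program as a linear program over quantile functions, and they fit a dual solution to the prophet's kernel using a nonlinear system of differential equations.

\medskip\noindent{\bf The Competition Complexity via a Nonlinear System.}
Let $J(\ell)=\ell-1-\ln\ell$ for $\ell\ge1$, and let $\Lambda$ be its inverse. Given $\nu\ge1$, consider functions $\ell(z)$ and $\kappa(z)$, with $\kappa>0$ for $z>0$, such that
\begin{align}
\kappa&=\ell\,(1-e^{-\nu\kappa}),\label{sys1}\\
(J(\ell))'&=\kappa,\qquad \ell(0)=1.\label{sys2}
\end{align}
Write $\kappa_\nu(\ell)$ for the positive root of \eqref{sys1}. The function $J(\ell(z))$ reaches the value $c$ at the point $z_\nu(c)$ given below, and we define $\Psi$ by optimizing over $\nu$:
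\begin{equation}\label{eq:psi}
z_\nu(c)=\int_0^c\frac{\dd x}{\kappa_\nu(\Lambda(x))},\qquad \Psi(c)=\min_{\nu\ge1}\{\nu-1+z_\nu(c)\}.
\end{equation}
Throughout the paper, $L=\ln(1/(\eps\sqrt k))$.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is $L_0$ such that, for every $k\ge1$ and every $\eps>0$ with $L\ge L_0$,
\[
(1-\delta)\,\Psi(L/k)\;\le\;\phi_k(\eps)-1\;\le\;(1+\delta)\,\Psi(L/k).
\]
\end{theorem}

The threshold $L_0$ does not depend on $k$, and the upper bound holds for every market size $n\ge k$. When $L$ is bounded above, at most $O(n/\sqrt k)$ additional values are needed. The theorem therefore covers the entire range in which a larger expansion is necessary. Table~\ref{tab} compares it with single-threshold policies.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
&$1\ll L\ll k$&$L=ck$, $k\to\infty$&$L\gg k$\\
\hline\hline
Optimal policy (Theorem~\ref{thm:main})&$0.4738\sqrt{2L/k}$&$\Psi(c)$&$\ln(L/k)$\\
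\hline
Single threshold \citep{CPV26}&$\sqrt{2L/k}$&$\Lambda(c)-1$&$L/k$\\
\hline
\end{tabular}
\caption{First-order behavior of the excess $m/n-1$ needed for a $1-\eps$ guarantee. The second row restates the large-market single-threshold guarantee $\EE\min\{\Poi(km/n),k\}/k$ in our notation; it is not used in the proofs.}\label{tab}
\end{table}

\noindent{\bf One System for the Dual and the Primal.}
The system of \citet{BPV24} has one equation for each inventory level and produces a dual solution. To obtain bounds that are uniform in $k$, we replace the inventory levels by one statistic: the largest amount by which sales have fallen behind a linear schedule. An exponential martingale controls its tail, and \eqref{sys1}--\eqref{sys2} is the condition that this tail matches the prophet's kernel. This gives the policy of Section~\ref{sec:upper}. In Section~\ref{sec:lower}, we use the same exponent as a change of measure. Its likelihood ratio defines a quantile function, that is, a primal solution, on which no policy does better to first order.

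\medskip\noindent{\bf Application to the Error Exponent.}
If $m=\lceil\rho n\rceil$ for a constant $\rho>1$, the worst-case relative loss of the optimal policy is $\exp(-k\Psi^{-1}(\rho-1)+o(k))$; see Section~\ref{sec:app}. The exponent of a single threshold is $J(\rho)$. Ours is about $4.46$ times larger as $\rho\downarrow1$, and it grows exponentially in $\rho$ instead of linearly.

\subsection{Related Work}

The term competition complexity was introduced in auction theory by \citet{EFFTW17}. For prophet inequalities, the closest results are those of \citet{BCDV24} and \citet{CPV26} described above. \citet{BCDEFV24} consider a single selection from repeated blocks of non-identical values, and \citet{AB26} consider cost minimization. \citet{KM26} study multiple selections, including market inflation, for a fixed distribution as $n\to\infty$. Their guarantees depend on the extreme value index of that distribution, whereas our worst case may depend on $n$, $k$ and $\eps$.

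Linear programs that characterize worst-case prophet inequalities appear in \citet{JMZ23}, \citet{PST25} and \citet{BPV24}; we use the formulation of the last paper. Our probabilistic tools are classical. Equation \eqref{sys1} is the Lundberg equation of ruin theory, and the change of measure in Section~\ref{sec:lower} is the associated exponential tilt \citep{AA10}. The martingale in Lemma~\ref{lem:tail} is a discrete version of the running-maximum martingales of \citet{AY79}.

\section{Preliminaries}\label{sec:prelim}

Let $F$ be a distribution on $\mathbb R_+$ with finite mean, and let $h(u)=F^{-1}(1-u)$. We write the values as $h(U_1),h(U_2),\dots$, where the quantiles $U_i$ are independent and uniform on $[0,1]$. By breaking ties at random, a policy can observe the $U_i$. A value with quantile $u$ is among the $k$ largest when at most $k-1$ other quantiles are smaller. Therefore,
\begin{equation}\label{eq:kernel}
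\OPT_{n,k}(F)=\int_0^1g(u)h(u)\dd u,\qquad g(u)=n\,\PP[\Bin(n-1,u)\le k-1].
\end{equation}
We call $g$ the prophet's \emph{kernel}, and we set
\[
f(u)=\int_0^ug(s)\dd s=\EE\min\{\Bin(n,u),k\},\qquad D(\lambda)=\EE(k-\Poi(k\lambda))^+ .
\]
We write $\KL(p\|u)$ for the relative entropy between Bernoulli distributions, and $I(a,\ell)=a\ln(a/\ell)-a+\ell$ for its Poisson analogue. Note that $I(1,\ell)=J(\ell)$. The next two propositions are proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:kernel}
Let $n>k$ and $p=k/n$. The following hold:
\begin{enumerate}[itemsep=0pt,label=\normalfont(\roman*)]
\item The function $f$ is concave, $f(u)\le nu$, $f(1)=k$, and $k-f(p)\le\sqrt k/2$.
\item If $u\in[p,1)$ and $s=n\KL(p\|u)$, then $g(u)\ge ne^{-s}/(\sqrt8\,(5+4s))$.
\item $D(1)\ge\sqrt k/e$, and $D(\lambda)\le(\sqrt k/2)e^{-kJ(\lambda)}$ for every $\lambda\ge1$.
\end{enumerate}
\end{proposition}

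\begin{proposition}\label{prop:system}
For all $\nu,\ell>0$ with $\nu\ell>1$, equation \eqref{sys1} has a unique positive root $\kappa=\kappa_\nu(\ell)$. The following hold:
\begin{enumerate}[itemsep=0pt,label=\normalfont(\roman*)]
\item The root is continuous and increasing in $\nu$ and $\ell$, and $\ell-1/\nu\le\kappa\le\min\{\ell,2(\ell-1/\nu)\}$.
\item $I(a,\ell)\ge\kappa(1-\nu a)$ for every $a\ge0$, with equality at $a=\ell-\kappa=\ell e^{-\nu\kappa}$.
\item For $\nu\ge1$, we have $z_\nu(c)\le\ln\Lambda(c)\le\sqrt{2c}$. The minimum in \eqref{eq:psi} is attained, and
\[
\max\{\tfrac14\ln\Lambda(c),\,\ln\Lambda(c)-1\}\le\Psi(c)\le\ln\Lambda(c),\qquad \sqrt k\,\Psi(L/k)\ge\tfrac14\ln(1+\sqrt{2L})\ \text{ for }L>0.
\]
\item $\Psi$ is an increasing bijection of $[0,\infty)$. As $c\to\infty$, $\Psi(c)=\ln c+O(1)$. As $c\to0$, $\Psi(c)\sim\frac{1-\theta}{2}\sqrt{2c}$, where $\theta\in(0,1)$ solves $\theta-\ln\theta=3$. Numerically, $(1-\theta)/2\approx0.4738$.
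\end{enumerate}
\end{proposition}

\section{An Infinite-Dimensional Formulation}\label{sec:lp}

We take the program of \citet{BPV24} and let the horizon $m$ differ from the parameter $n$ of the kernel:
\begin{align}
\inf\quad&d_{1,k}\tag*{[P]$_{m,n,k}$}\\
\text{s.t.}\quad&d_{t,j}\ge\int_0^qh(u)\dd u+q\,d_{t+1,j-1}+(1-q)\,d_{t+1,j}\quad\text{for all }t\in[m],\ j\in[k],\ q\in[0,1],\notag\\
&\int_0^1g(u)h(u)\dd u\ge1,\qquad d\ge0,\qquad h\ge0\text{ non-increasing}.\notag
\end{align}
For a fixed $h$, the least feasible $d$ is the value function of the dynamic program. The optimal value is therefore $\inf_FA_{m,k}(F)/\OPT_{n,k}(F)$. A lower bound on $m_{n,k}(\eps)$ amounts to a choice of $h$. An upper bound comes from a dual solution, which we now describe through the policy that generates it.

A \emph{quantile policy} chooses each threshold $q_i\in[0,1]$ as a function of $U_1,\dots,U_{i-1}$. Let $B_i=\mathbf 1[U_i\le q_i]$ and $N_i=B_1+\dots+B_i$. The policy accepts the values with $B_i=1$ up to and including period $\tau=\min\{m,\min\{i:N_i=k\}\}$. Its \emph{occupation function} is
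\[
\beta(u)=\EE\sum_{i\le\tau}\mathbf 1[q_i>u].
\]

\begin{lemma}[Weak duality]\label{lem:duality}
If a quantile policy satisfies $\int_0^u\beta(s)\dd s\ge(1-\eps)f(u)$ for every $u\in[0,1]$, then $m_{n,k}(\eps)\le m$.
\end{lemma}

\begin{proof}
The event $\{i\le\tau\}$ and the threshold $q_i$ are independent of $U_i$. The expected reward is thus $\EE\sum_{i\le\tau}\int_0^{q_i}h=\int_0^1\beta h$. Almost everywhere, $h$ is a non-negative mixture of indicators of intervals $[0,u]$. The hypothesis and \eqref{eq:kernel} give $\int_0^1\beta h\ge(1-\eps)\OPT_{n,k}(F)$.
\end{proof}

\section{Upper Bound on the Competition Complexity}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every $n\ge k\ge1$, every $\eta\in(0,1]$ and every $\eps$ with $L>0$,
\[
\frac{m_{n,k}(\eps)}{n}\le1+\Big(1+\eta+\frac4n\Big)\Psi(L/k)+\frac{31+6\ln(1/\eta)}{\sqrt k}.
\]
\end{theorem}

Section~\ref{sec:warm} explains where the system comes from and is not needed for the proof. Section~\ref{sec:analysis} proves the theorem. Section~\ref{sec:small} removes the term $4/n$ when $n$ is bounded.

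\subsection{Warm-Up: Deriving the System}\label{sec:warm}

Suppose that $n$ is large. Measure time in units of $n$ periods and quantiles in units of $k/n$, so that threshold $\ell$ sells at rate $k\ell$. The prophet takes a value beyond a quantile $\ell>1$ with probability roughly $e^{-kJ(\ell)}$. Lemma~\ref{lem:duality} suggests that a policy can afford the threshold $\ell$ on an event of this probability.

We spend this allowance when sales are slow. If $N_t$ units have been sold by time $t$, define the \emph{lag} $Z_t=kt-\nu N_t$. Under a constant threshold $\ell$, the process $e^{\kappa Z_t}$ is a martingale exactly when \eqref{sys1} holds. Now use the threshold $\ell(z)$ whenever the largest lag so far is $kz$. The lag then reaches $kz$ with probability $\exp(-k\int_0^z\kappa)$, and equating this with $e^{-kJ(\ell(z))}$ gives \eqref{sys2}.

Finally, if units remain at time $\nu+z_\nu(c)$, then the lag exceeds $kz_\nu(c)$. This has probability at most $e^{-kc}$. Optimizing over $\nu$ gives the horizon $1+\Psi(c)$.

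\subsection{Main Analysis}\label{sec:analysis}

If $n=k$, accepting every value shows that $m_{n,k}(\eps)\le n$. We assume from now on that $n>k$, and we set $p=k/n$ and $c=L/k$. The proof has three steps: we build the policy, check dual feasibility, and bound the horizon.

\medskip\noindent{\bf First step: The policy.}
Fix any $\nu\ge1+2/\sqrt k$, and let
\[
\lambda_0=1-\frac1{2\sqrt k},\qquad \kappa_0=\frac1{6\sqrt k},\qquad y_0=\ln\frac{60}{\eta},\qquad y^\star=y_0+(1+\eta)L .
\]
For $y\in[0,y_0)$, set $\ell(y)=\lambda_0$ and $q(y)=p\lambda_0$. For $y\ge y_0$, define $x(y)$, $\ell(y)$ and $q(y)\in[p,1)$ by
\[
x(y)=\frac{y-y_0}{(1+\eta)k},\qquad \ell(y)=\Lambda(x(y)),\qquad \KL(p\|q(y))=p\,x(y).
\]
Let $\kappa(y)=\kappa_\nu(\ell(y))$. By Proposition~\ref{prop:system}(i), this function is non-decreasing, and
\[
\kappa(0)\ge\lambda_0-\frac1\nu\ge\frac2{\sqrt k+2}-\frac1{2\sqrt k}\ge\kappa_0 .
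\]
Let $\hat\kappa(y)$ be the largest $s\ge0$ such that
\begin{equation}\label{eq:lundberg}
e^{ps}\big(1-q(y)+q(y)e^{-\nu s}\big)\le1 .
\end{equation}
It exists because the left-hand side equals one at $s=0$ and tends to infinity. The next lemma says that a finite market has at least the exponent given by the system.

\begin{lemma}\label{lem:compare}
For every $y\ge0$, we have $\hat\kappa(y)\ge\kappa(y)$.
\end{lemma}

\begin{proof}
We omit the argument $y$ and check \eqref{eq:lundberg} at $s=\kappa$. If $y<y_0$, then \eqref{sys1} gives $q(1-e^{-\nu\kappa})=p\kappa$. The left-hand side of \eqref{eq:lundberg} is then $e^{p\kappa}(1-p\kappa)\le1$.

Suppose that $y\ge y_0$, and let $o=q(1-p)/(p(1-q))\ge1$ be the odds ratio. Then
\[
pJ(\ell)=\KL(p\|q)=\ln(1-p+po)-p\ln o\le pJ(o),
\]
so $o\ge\ell$. The function $a\mapsto\KL(pa\|q)/p-I(a,\ell)$ vanishes at $a=1$. Its derivative on $(0,1]$ is $\ln\frac{\ell(1-p)}{o(1-pa)}\le0$, so it is non-negative on $[0,1]$. By Proposition~\ref{prop:system}(ii), it follows that
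\[
\KL(b\|q)\ge\kappa(p-\nu b)\qquad\text{for every }b\in[0,p].
\]
This also holds for $b>p$, since the right-hand side is then negative. By the Gibbs variational formula, the logarithm of the left-hand side of \eqref{eq:lundberg} at $s=\kappa$ equals $\max_{b\in[0,1]}\{\kappa(p-\nu b)-\KL(b\|q)\}$, which is at most zero.
\end{proof}

Start from $Z_0=M_0=Y_0=0$. In period $i$, the policy uses the threshold $q_i=q(Y_{i-1})$ and updates
\[
Z_i=pi-\nu N_i,\qquad M_i=\max\{M_{i-1},Z_i\},\qquad Y_i=Y_{i-1}+\hat\kappa(Y_{i-1})(M_i-M_{i-1}).
\]
For the analysis, we continue these recursions for all $i\ge1$, even after the policy stops. Note that $0\le M_i-M_{i-1}\le p$.

\begin{lemma}\label{lem:tail}
For every $y>0$, we have $\PP[Y_i\ge y\text{ for some }i]\le e^{-y}$.
\end{lemma}

\begin{proof}
By \eqref{eq:lundberg}, the process $W_i=\exp\big(\sum_{t\le i}\hat\kappa(Y_{t-1})(Z_t-Z_{t-1})\big)$ is a non-negative supermartingale with $W_0=1$. We claim that
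\[
\ln W_i=Y_i-\hat\kappa(Y_i)(M_i-Z_i).
\]
Assume the identity for $i-1$. Then $\ln W_i=Y_{i-1}-\hat\kappa(Y_{i-1})(M_{i-1}-Z_i)$. If $M_i=M_{i-1}$, then $Y_i=Y_{i-1}$ and the identity follows. Otherwise $Z_i=M_i$, and both sides equal $Y_i$. In particular, $W_i=e^{Y_i}$ whenever $Y$ increases. The lemma follows from the maximal inequality for non-negative supermartingales.
\end{proof}

\noindent{\bf Second step: Dual feasibility.}
Call a number $z\ge0$ \emph{sufficient} if, on every sample path and for every $i$, the inequality $Y_{i-1}<y^\star$ implies $M_i\le z$.

\begin{lemma}\label{lem:feasible}
If $z$ is sufficient, then $m_{n,k}(\eps)\le\lceil(\nu k+z)/p\rceil$.
\end{lemma}

\begin{proof}
Run the policy with $m=\lceil(\nu k+z)/p\rceil$. We first bound the expected number $r=\EE(k-N_m)^+$ of unsold units. Since $pm\ge\nu k+z$, we have $\nu(k-N_m)\le M_m-z$. If $M_m>z$, let $j$ be the first index with $M_j>z$. Sufficiency gives $Y_{j-1}\ge y^\star$, and Lemma~\ref{lem:compare} gives
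\[
Y_m\ge y^\star+\kappa_0(M_m-M_{j-1})\ge y^\star+\kappa_0(M_m-z).
\]
Therefore, by Lemma~\ref{lem:tail},
\begin{equation}\label{eq:unsold}
r\le\int_0^\infty e^{-y^\star-\kappa_0s}\dd s\le6\sqrt k\,e^{-y_0-L}\le\frac{k\eps}{10}.
\end{equation}

Next, let $q_0=p\lambda_0\ge p/2$. We show that
\begin{equation}\label{eq:fit}
\beta(u)\le g(u)/2\qquad\text{for every }u\in[q_0,1).
\end{equation}
Let $\pi(u)$ be the probability that $q_i>u$ for some $i$. Since at most $k$ values are accepted,
\[
u\beta(u)\le\EE\sum_{i\le\tau}q_i\mathbf 1[q_i>u]=\EE\sum_{i\le\tau}B_i\mathbf 1[q_i>u]\le k\pi(u).
\]
Hence $\beta(u)\le2n\pi(u)$, and it suffices to prove $\pi(u)\le g(u)/(4n)$. Suppose that $u\ge p$, and let $s=n\KL(p\|u)$. The event $q_i>u$ requires $Y_{i-1}\ge y_0+(1+\eta)s$. We have $e^{\eta s}\ge\eta(5+4s)/5$, so Lemma~\ref{lem:tail} and Proposition~\ref{prop:kernel}(ii) give
\[
\pi(u)\le\frac\eta{60}e^{-(1+\eta)s}\le\frac{e^{-s}}{12(5+4s)}\le\frac{g(u)}{4n}.
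\]
For $u\in[q_0,p)$, we have $\pi(u)\le e^{-y_0}\le g(p)/(4n)\le g(u)/(4n)$. This proves \eqref{eq:fit}.

The total mass of $\beta$ is the expected number of accepted values, $k-r$. Thus, for $u\ge q_0$,
\begin{equation}\label{eq:partial}
\int_0^u\beta\;\ge\; k-r-\tfrac12(k-f(u))\;\ge\; f(u)-r .
\end{equation}
By Proposition~\ref{prop:kernel}(i), $f(u)\ge\lambda_0f(p)\ge k/4$ in this range. The right-hand side of \eqref{eq:partial} is therefore at least $(1-4r/k)f(u)$.

It remains to consider $u<q_0$. Since $g\le n$, we have $k-f(q_0)\le k-f(p)+n(p-q_0)\le\sqrt k$. The first inequality in \eqref{eq:partial} then gives $\int_0^{q_0}\beta\ge k-\sqrt k/2-r=nq_0-r$. Every threshold is at least $q_0$, so $\beta$ is constant on $[0,q_0)$. Consequently,
\[
\int_0^u\beta\ge nu\Big(1-\frac r{nq_0}\Big)\ge\Big(1-\frac{2r}{k}\Big)f(u).
\]
By \eqref{eq:unsold}, the hypothesis of Lemma~\ref{lem:duality} holds in both ranges.
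\end{proof}

\noindent{\bf Third step: From the system to the horizon.}
The recursion for $Y$ dominates an Euler scheme for \eqref{sys2}. We bound the error of this scheme.

\begin{lemma}\label{lem:euler}
The number $z=6\sqrt k\,y_0+(1+\eta)k\,z_\nu(c)+p\ln(6\sqrt k\,\Lambda(c))+p$ is sufficient.
\end{lemma}

\begin{proof}
Let $\Delta_t=M_t-M_{t-1}\in[0,p]$. By Lemma~\ref{lem:compare}, the monotonicity of $\kappa$ and the inequality $s\ge1+\ln s$,
\[
\int_{Y_{t-1}}^{Y_t}\frac{\dd y}{\kappa(y)}\ge\Delta_t\frac{\kappa(Y_{t-1})}{\kappa(Y_t)}\ge\Delta_t-p\ln\frac{\kappa(Y_t)}{\kappa(Y_{t-1})}.
\]
Suppose that $Y_{i-1}<y^\star$. Summing over $t\le i-1$ and adding $\Delta_i\le p$, we obtain
\[
M_i\le\int_0^{y^\star}\frac{\dd y}{\kappa(y)}+p\ln\frac{\kappa(y^\star)}{\kappa_0}+p .
\]
The integral is at most $y_0/\kappa_0+(1+\eta)kz_\nu(c)$, and $\kappa(y^\star)\le\ell(y^\star)=\Lambda(c)$.
\end{proof}

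\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\nu^\star$ attain the minimum defining $\Psi(c)$, and take $\nu=\nu^\star+2/\sqrt k$. Then $z_\nu(c)\le z_{\nu^\star}(c)$. Lemmas~\ref{lem:feasible} and~\ref{lem:euler} give
\[
\frac{m_{n,k}(\eps)}n\le\nu+\frac zk+\frac1n\le1+(1+\eta)\Psi(c)+\frac{2+6y_0}{\sqrt k}+\frac{2+\ln(6\sqrt k)+\ln\Lambda(c)}n .
\]
We conclude by using $\ln\Lambda(c)\le4\Psi(c)$, $(2+\ln(6\sqrt k))/k\le4/\sqrt k$, and $6+6\ln60<31$.
\end{proof}

\subsection{Markets of Bounded Size}\label{sec:small}

When $n$ is small, Lemma~\ref{lem:compare} has slack, and this slack pays for the error of the Euler scheme.

\begin{lemma}\label{lem:small}
For fixed $n>k$, we have $m_{n,k}(\eps)/n\le(1+o(1))\ln L$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$ and $\nu=1+2/\sqrt k$, so that the thresholds do not depend on $L$. For $y\ge y_0$, we have $px(y)=\KL(p\|q(y))\le-(1-p)\ln(1-q(y))$. At $s=(1-\eta)x(y)/(1-p)$, the left-hand side of \eqref{eq:lundberg} is therefore at most
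\[
e^{-\eta px(y)/(1-p)}+e^{-(\nu-p)s},
\]
which tends to zero as $y\to\infty$. Hence there is $y_1\ge y_0+1$, independent of $L$, such that
\[
\hat\kappa(y)\ge b(y-y_0)\quad\text{for all }y\ge y_1,\qquad\text{where }b=\frac{1-\eta}{(1+\eta)k(1-p)}.
\]
Since $k(1-p)+p\le k$, every period with $Y_{t-1}\ge y_1$ satisfies
\[
\ln\frac{Y_t-y_0}{Y_{t-1}-y_0}\ge\ln(1+b\Delta_t)\ge\frac{\Delta_t}{1/b+p}\ge\frac{1-\eta}{1+\eta}\cdot\frac{\Delta_t}k .
\]
The periods with $Y_{t-1}<y_1$ increase $M$ by at most $y_1/\kappa_0+p$ in total. For $L\ge1$, it follows that
\[
z=\frac{y_1}{\kappa_0}+2p+\frac{1+\eta}{1-\eta}\,k\ln((1+\eta)L)
\]
is sufficient. We apply Lemma~\ref{lem:feasible}, let $L\to\infty$, and then let $\eta\to0$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $k\ge1$, every $\eta\in(0,1]$ and every $\eps$ with $L>9/\eta$,
\[
\liminf_{n\to\infty}\frac{m_{n,k}(\eps)}n\ge1+\frac{\Psi(L/k)}{1+2\eta}-\frac9{\sqrt{\eta k}}.
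\]
\end{theorem}

We first extract from the system a trajectory along which sales are slow. We then turn its likelihood ratio into a quantile function, bound the reward of every policy under Poisson arrivals, and return to finite $n$.

\medskip\noindent{\bf First step: A slow trajectory.}
Let $c=L/k$, $x_0=9/(\eta k)<c$ and $\lambda_1=\Lambda(x_0)$. Given $\nu>1/\lambda_1$ and $\xi\in[x_0,c]$, write
\[
\ell=\Lambda(\xi),\qquad\kappa=\kappa_\nu(\ell),\qquad a=\ell-\kappa=\ell e^{-\nu\kappa},\qquad I=I(a,\ell)=\kappa(1-\nu a)>0,
\]
where we used Proposition~\ref{prop:system}(ii). Let $\xi(t)$ solve
\begin{equation}\label{eq:trajectory}
\xi'=(1+2\eta)I,\qquad\xi(0)=x_0,
\end{equation}
and let $T$ be the time at which it reaches $c$. We regard $\ell$, $\kappa$, $a$ and $I$ as functions of $t\in[0,T]$.

\begin{lemma}\label{lem:trajectory}
There is $\nu>1/\lambda_1$ such that $\int_0^Ta\dd t=1$. For this $\nu$,
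\[
T\ge1+\frac{\Psi(c)}{1+2\eta}-\frac9{\sqrt{\eta k}}.
\]
\end{lemma}

\begin{proof}
The quantity $\int_0^Ta\dd t=(1+2\eta)^{-1}\int_{x_0}^c(a/I)\dd\xi$ is continuous in $\nu$. It tends to zero as $\nu\to\infty$, because $a\le1/\nu$ and $I\to\ell$ uniformly. To study the other end, note that
\[
I=\int_a^\ell\ln(\ell/s)\dd s\le\frac{\kappa^2}{2a},\qquad\text{so}\qquad\frac aI\ge\frac{2a^2}{\kappa^2}.
\]
At $\nu=1/\lambda_1$, Proposition~\ref{prop:system}(i) gives $\kappa\le2(\Lambda(\xi)-\lambda_1)=O(\xi-x_0)$, and $a\to\lambda_1$ as $\xi\downarrow x_0$. Thus $a/I$ is not integrable at this value of $\nu$. By Fatou's lemma, $\int_0^Ta\dd t\to\infty$ as $\nu\downarrow1/\lambda_1$, and the required $\nu$ exists.

Integrating the identity $1=\nu a+I/\kappa$ over $[0,T]$ gives
\[
T=\nu+\frac1{1+2\eta}\int_{x_0}^c\frac{\dd\xi}{\kappa_\nu(\Lambda(\xi))}.
\]
Let $\nu'=\max\{\nu,1\}$, so that $\nu'-\nu\le1-1/\lambda_1\le\ln\lambda_1$. By Proposition~\ref{prop:system}(i) and (iii),
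\[
\Psi(c)\le\nu'-1+z_{\nu'}(x_0)+(1+2\eta)(T-\nu)\le\ln\lambda_1+(1+2\eta)(T-1+\ln\lambda_1).
\]
The bound on $T$ follows because $2\ln\lambda_1\le2\sqrt{2x_0}<9/\sqrt{\eta k}$.
\end{proof}

\noindent{\bf Second step: The primal solution.}
Let $\alpha=(1+\eta)/(1+2\eta)$. Define the non-decreasing penalty
\[
w(\lambda)=\begin{cases}0,&\lambda\le\lambda_1,\\[2pt]
\exp\big(6/\eta+\alpha k(\min\{J(\lambda),c\}-x_0)\big),&\lambda>\lambda_1,\end{cases}
\]
and let $\bar w$ be its maximum. The distribution $F_n$ is given by the quantile function
\[
h(u)=\bar w-w(nu/k).
\]
It vanishes for $nu/k\ge\Lambda(c)$. Since $kc=L>9/\eta$, we have $\bar w\le e^{L-3/\eta}\le e^{L-3}$.

\begin{lemma}\label{lem:prophet}
We have $\lim_{n\to\infty}\OPT_{n,k}(F_n)\ge k\bar w-\frac32e^{-3}\sqrt k$.
\end{lemma}

\begin{proof}
Decomposing $h$ into indicators gives $\OPT_{n,k}(F_n)=\int f(k\lambda/n)\dd w(\lambda)$, where the Stieltjes integral includes the jump at $\lambda_1$. By bounded convergence, the limit is $k\bar w-\int D\dd w$. Proposition~\ref{prop:kernel}(iii), the substitution $s=k(J(\lambda)-x_0)$ and $1-\alpha\ge\eta/3$ give
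\[
\int D\dd w\le\frac{\sqrt k}2e^{-3/\eta}\Big(1+\int_0^\infty\alpha e^{-(1-\alpha)s}\dd s\Big)=\frac{\sqrt k}2\cdot\frac{e^{-3/\eta}}{1-\alpha}\le\frac32e^{-3}\sqrt k .\qedhere
\]
\end{proof}

\noindent{\bf Third step: Bounding every policy.}
Consider a Poisson process of intensity $k$ on $[0,T]\times[0,\Lambda(c)]$. A point $(t,\lambda)$ arrives at time $t$ and has value $\bar w-w(\lambda)$.

\begin{lemma}\label{lem:online}
Every online policy that selects at most $k$ points has expected reward at most $k\bar w-(e^{-1}-e^{-3})\sqrt k$.
\end{lemma}

\begin{proof}
Let $N_t$ count the points $(s,\lambda)$ with $s\le t$ and $\lambda\le\ell(s)$. Let $\QQ$ be the law under which the intensity of these points is multiplied by $e^{-\nu\kappa(s)}$, while the other points and the random choices of the policy are unchanged. Under $\QQ$, the process $N$ has rate $ka(t)$. In particular, $N_T\sim\Poi(k)$ by Lemma~\ref{lem:trajectory}. With $r=\nu\kappa$, the likelihood ratio $\mathrm d\QQ/\mathrm d\PP$ of the observations up to time $t$ is $e^{X_t}$, where
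\[
X_t=k\int_0^t\kappa\dd s-\int_0^tr\dd N_s .
\]

We first bound $X$ under $\QQ$. The process
\[
\exp\Big(-\eta\int_0^tr\dd N_s+k\int_0^ta(1-e^{-\eta r})\dd s\Big)
\]
is a $\QQ$-martingale with mean one. We have $\kappa=I+ra$ and $I=a(e^r-1-r)$, and therefore $a(e^{-\eta r}-1+\eta r)\le\eta^2ar^2/2\le\eta^2I$. The logarithm of the martingale is thus at least $\eta\big(X_t-(1+\eta)k\int_0^tI\dd s\big)$. By \eqref{eq:trajectory}, we have $(1+\eta)\int_0^tI\dd s=\alpha(\xi(t)-x_0)$. The maximal inequality shows that the event
\[
\mathcal E=\big\{e^{X_t}\le\omega(t)\text{ for all }t\le T\big\},\qquad\text{where }\omega(t)=\exp\big(6/\eta+\alpha k(\xi(t)-x_0)\big),
\]
satisfies $\QQ[\mathcal E^c]\le e^{-6}$.

For $j\in[k]$, let $t_j$ be the time of the $j$-th selection, or $T$ if there is none. Let $\mathcal B_j$ be the event that there is no $j$-th selection, or that the selected point has $\lambda>\ell(t_j)$. The $j$-th unit falls short of $\bar w$ by $w(\lambda)$ if it is used, and by $\bar w=\omega(T)$ otherwise. On $\mathcal B_j$, this shortfall is at least $\omega(t_j)$. Since $t_j$ is a stopping time and $\mathcal B_j$ is determined at that time,
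\[
\EE_\PP[\omega(t_j)\mathbf 1_{\mathcal B_j}]=\EE_\QQ[e^{-X_{t_j}}\omega(t_j)\mathbf 1_{\mathcal B_j}]\ge\QQ[\mathcal B_j\cap\mathcal E].
\]
At least $(k-N_T)^+$ of the events $\mathcal B_j$ occur. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:kernel}(iii), the total expected shortfall is at least
\[
\EE_\QQ[(k-N_T)^+\mathbf 1_{\mathcal E}]\ge D(1)-\sqrt{k\,\QQ[\mathcal E^c]}\ge(e^{-1}-e^{-3})\sqrt k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor Tn\rfloor$, and consider an optimal policy for $m$ values from $F_n$ that never accepts a zero. Whenever $nU_i/k\le\Lambda(c)$, place a point with second coordinate $nU_i/k$ at a uniformly random time in $((i-1)/n,i/n]$. Within each of these slots, the resulting process is at total variation distance at most $(k\Lambda(c)/n)^2$ from the Poisson process. The total distance is therefore $O(1/n)$.

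We can run the policy on the Poisson points, stopping if a second point arrives in some slot. Since rewards are at most $k\bar w$, Lemma~\ref{lem:online} gives
\[
A_{m,k}(F_n)\le k\bar w-(e^{-1}-e^{-3})\sqrt k+o(1).
\]
By Lemma~\ref{lem:prophet}, for all large $n$ we obtain $\OPT_{n,k}(F_n)-A_{m,k}(F_n)\ge0.24\sqrt k$. On the other hand,
\[
\eps\,\OPT_{n,k}(F_n)\le\eps k\bar w\le e^{-3}\sqrt k<0.05\sqrt k .
\]
Hence $m_{n,k}(\eps)>Tn$ for all large $n$, and Lemma~\ref{lem:trajectory} completes the proof.
\end{proof}

\section{The Tight Bound and the Error Exponent}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eta\in(0,1]$. By Proposition~\ref{prop:system}(iii), $\sqrt k\,\Psi(L/k)\to\infty$ as $L\to\infty$, uniformly in $k$. For large $L$, the terms of order $1/\sqrt k$ in Theorems~\ref{thm:upper} and~\ref{thm:lower} are therefore at most $\eta\Psi(L/k)$. This gives $\phi_k(\eps)-1\ge(1-3\eta)\Psi(L/k)$. It also gives
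\[
m_{n,k}(\eps)/n-1\le(1+3\eta)\Psi(L/k)\qquad\text{for every }n\ge\max\{k,4/\eta\}.
\]
Only finitely many pairs $(n,k)$ with $k\le n<4/\eta$ remain. For each of them, $\Psi(L/k)=\ln L+O(1)$, so the same bound holds for large $L$, by Lemma~\ref{lem:small} if $n>k$ and trivially if $n=k$. We take $\eta=\min\{1,\delta/3\}$.
\end{proof}

For $\rho>1$, let $\eps_k(\rho)$ be the supremum of $1-A_{\lceil\rho n\rceil,k}(F)/\OPT_{n,k}(F)$ over all $n\ge k$ and all $F$ with positive mean.

\begin{corollary}\label{cor}
For every $\rho>1$, we have $\lim_{k\to\infty}-\frac1k\ln\eps_k(\rho)=\Psi^{-1}(\rho-1)$.
\end{corollary}

\begin{proof}
Let $\eps=e^{-ck}/\sqrt k$, so that $L=ck$. If $\Psi(c)<\rho-1$, then Theorem~\ref{thm:main} gives $\phi_k(\eps)<\rho$ for large $k$, and hence $\eps_k(\rho)\le\eps$. If $\Psi(c)>\rho-1$, then Theorem~\ref{thm:lower} with a small $\eta$ gives $\liminf_nm_{n,k}(\eps)/n>\rho$ for large $k$, and hence $\eps_k(\rho)>\eps$. The result follows because $\Psi$ is an increasing bijection.
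\end{proof}

By Proposition~\ref{prop:system}(iv), the exponent is asymptotic to $4(1-\theta)^{-2}J(\rho)\approx4.46\,J(\rho)$ as $\rho\downarrow1$, and it has order $e^\rho$ as $\rho\to\infty$.

\section{Final Remarks}

Our characterization is asymptotic in $L$. When $\eps$ has order exactly $1/\sqrt k$, Theorem~\ref{thm:upper} gives $\phi_k(\eps)\le1+O(1/\sqrt k)$, but we do not identify the constant. That window contains the large-$k$ behavior of the approximation ratio for $m=n$. For fixed $k$, we obtain $\phi_k(\eps)\sim\ln\ln(1/\eps)$, and the lower-order terms remain open.

Neither bound requires solving the dynamic program. The policy of Section~\ref{sec:upper} uses only past sales and the quantiles of $F$, so it can be implemented by anonymous posted prices. The distribution of Section~\ref{sec:lower} shows that no other policy improves on it to first order. It would be interesting to know whether a comparable statistic exists when several resources are sold together.

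\appendix
\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
For (i), the kernel $g$ is non-increasing and at most $n$. Moreover, $k-f(p)=\frac12\EE|\Bin(n,p)-k|\le\sqrt k/2$.

For (ii), let $V=np(1-p)\ge1/2$. The ratio $g(u)/n$ is the probability that the $k$-th smallest of $n-1$ uniform variables exceeds $u$. Thus
\[
\frac{g(u)}n=V\binom nk\int_u^1v^{k-1}(1-v)^{n-k-1}\dd v=V\,\PP[\Bin(n,p)=k]\int_s^\infty\frac{e^{-y}}{d(y)}\dd y,
\]
where we substituted $y=n\KL(p\|v)$ and wrote $d(y)=n(v-p)$. We use the standard estimate $\PP[\Bin(n,p)=k]\ge1/\sqrt{8V}$, valid for $p=k/n\in(0,1)$ \citep[Lemma~4.7.1]{Ash65}. Next,
\[
\KL(p\|v)=\int_p^v\frac{t-p}{t(1-t)}\dd t\ge\frac{(v-p)^2}{2v(1-p)},
\]
which gives $d^2\le2yV+2yd$. Hence $d\le\sqrt{2yV}+2y\le\sqrt V(1+4y)$. By Jensen's inequality,
\[
\frac{g(u)}n\ge\frac1{\sqrt8}\int_s^\infty\frac{e^{-y}}{1+4y}\dd y\ge\frac{e^{-s}}{\sqrt8\,(5+4s)}.
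\]

For (iii), we have $D(1)=k\,\PP[\Poi(k)=k]\ge\sqrt k/e$ by Stirling's bound, and $D(1)=\frac12\EE|\Poi(k)-k|\le\sqrt k/2$. For $j\le k$ and $\lambda\ge1$, the ratio of $\PP[\Poi(k\lambda)=j]$ to $\PP[\Poi(k)=j]$ is $e^{-k(\lambda-1)}\lambda^j\le e^{-kJ(\lambda)}$. Therefore $D(\lambda)\le e^{-kJ(\lambda)}D(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Equation \eqref{sys1} reads $\nu\ell=\chi(\nu\kappa)$, where $\chi(s)=s/(1-e^{-s})$. The function $\chi$ increases from $1$ to $\infty$ and satisfies $1+s/2\le\chi(s)\le1+s$. Also, $\kappa/(1-e^{-\nu\kappa})$ is decreasing in $\nu$. These facts give existence, uniqueness and (i).

For (ii), the convex function $a\mapsto I(a,\ell)+\nu\kappa a$ is minimized at $a=\ell e^{-\nu\kappa}$, where it equals $\ell-a=\kappa$.

For (iii), let $\lambda=\Lambda(c)$ and change variables to get
\[
z_\nu(c)=\int_1^\lambda\frac{1-1/\ell}{\kappa_\nu(\ell)}\dd\ell .
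\]
For $\nu\ge1$ we have $\kappa_\nu(\ell)\ge\ell-1$, so $z_\nu(c)\le\ln\lambda$. The same bound shows that $z_\nu(c)$ is continuous in $\nu$. Thus the minimum in \eqref{eq:psi} is attained and $\Psi(c)\le\ln\lambda$. The inequality $\ln\lambda\le\sqrt{2c}$ follows from $J(e^s)\ge s^2/2$.

The bound $\kappa_\nu(\ell)\le\ell$ gives $\Psi(c)\ge\ln\lambda-1$. For $\ell\ge\nu$ we have $\kappa_\nu(\ell)\le2(\ell-1+\nu-1)\le4(\ell-1)$. Hence
\[
\nu-1+z_\nu(c)\ge\nu-1+\tfrac14(\ln\lambda-\ln\nu)^+\ge\tfrac14\ln\lambda .
\]
Since $J(\ell)\le(\ell-1)^2/2$, we have $\Lambda(L/k)\ge1+\sqrt{2L/k}$. Bernoulli's inequality then gives $\sqrt k\ln\Lambda(L/k)\ge\ln(1+\sqrt{2L})$.

For (iv), each $z_\nu$ is concave in $c$, so $\Psi$ is concave. By (iii), it is unbounded and tends to $\Psi(0)=0$ at the origin. It is therefore a continuous increasing bijection. The behavior as $c\to\infty$ follows from (iii) and $\Lambda(c)\sim c$.

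Now let $c\to0$ and $P=\Lambda(c)-1\sim\sqrt{2c}$. A minimizer satisfies $\nu-1\le\Psi(c)\le P$. Since $\chi(s)=1+s/2+O(s^2)$, uniformly for $\ell,\nu\in[1,1+P]$ with $\nu\ell>1$ we have
\[
\kappa_\nu(\ell)=2(\ell-1+\nu-1)(1+O(P)).
\]
Writing $\nu-1=sP$ and integrating, we obtain
\[
\Psi(c)=(1+O(P))\,P\min_{s\in[0,1]}\Big\{s+\frac12-\frac s2\ln\Big(1+\frac1s\Big)\Big\}.
\]
The function in braces is convex. Its derivative vanishes when $\theta=s/(1+s)$ satisfies $\theta-\ln\theta=3$, that is, at $\theta\approx0.05247$. Its value there is $(1-\theta)/2$.
\end{proof}

\end{document}
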